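\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\LG}{\mathbb{LG}}
\newcommand{\T}{\hat{\mathrm T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Wedge}[1]{{\textstyle\bigwedge^{#1}}}
\newcommand{\Prim}[1]{{\textstyle\bigwedge_0^{#1}}}

\title{All secants of Lagrangian Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the dimensions of all secant varieties of the Lagrangian Grassmannian $\LG(n,2n)$ in its minimal homogeneous embedding. Only the third and the fourth secant variety of $\LG(4,8)$ are defective, as conjectured by Boralevi and Buczy\'nski. For $n\ge 9$ we also prove generic identifiability in every subgeneric rank. The proof is an induction on $n$, based on a degeneration of the tangent spaces in which many of the limits still depend on free parameters.
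\end{abstract}

\tableofcontents

\section{Introduction}

For a non-degenerate projective variety $X\subset\PP^{N-1}$, the linear spaces spanned by $r$ points of $X$ sweep out a dense subset of the $r$-th secant variety $\sigma_r(X)$. A count of parameters predicts its dimension, and one would like to list the cases in which the prediction fails.

For Veronese varieties the list is the theorem of Alexander and Hirschowitz \cite{AH95}. Conjectural lists for other homogeneous spaces were proposed in \cite{AOP09} and \cite{BDG07}. The subject of this paper is the Lagrangian Grassmannian $\LG(n,2n)$ in its minimal homogeneous embedding. Its affine cone has dimension $e$ and spans a vector space of dimension $N$, where
\[
 e=\binom{n+1}{2}+1,\qquad N=\binom{2n}{n}-\binom{2n}{n-2}=\frac1{n+2}\binom{2n+2}{n+1}.
\]
Boralevi and Buczy\'nski \cite{BB11} found $\dim\sigma_r(\LG(n,2n))$ for $r\le4$, and by computer for $n\le8$. They conjectured that the two defective cases they met are the only ones \cite[Conjecture~1.2]{BB11}. Freire, Massarenti and Rischter \cite{FMR18} proved non-defectivity for $r\le\lfloor\frac{n+1}{2}\rfloor$. The strongest result known to us is due to Taveira Blomenhofer and Casarotti \cite{BC23}, and covers $r\le N/e-e$ and $r\ge N/e+e$. For each $n\ge9$ it leaves open the values of $r$ around $N/e$, on which both the conjecture and the generic rank depend. We prove the conjecture in full.

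\begin{thm}\label{thm main}
Let $n\ge2$ and $r\ge1$.
\begin{itemize}
\item If $(n,r)$ is neither $(4,3)$ nor $(4,4)$, then $\dim\sigma_r(\LG(n,2n))=\min\{re,N\}-1$.
\item The varieties $\sigma_3(\LG(4,8))$ and $\sigma_4(\LG(4,8))$ have dimension $31$ and $39$, respectively.
\end{itemize}
In particular, for $n\ne4$ the generic rank is $\lceil N/e\rceil$.
\end{thm}

The cases $n\le8$, including the two exceptions, are those of \cite{BB11}, and are recalled in Section~\ref{sec known}. The case $n=8$ starts our induction. No further computer calculation is used.

By a theorem of Massarenti and Mella \cite[Theorem~1.5]{MM22}, Theorem~\ref{thm main} implies that $\LG(n,2n)$ is $r$-identifiable when $n\ge5$ and $(r+1)e\le N$. This misses the last subgeneric rank unless $e$ divides $N$. Our degeneration reaches that rank as well.

\begin{thm}\label{thm ident}
Let $n\ge9$ and $re<N$.
\begin{itemize}
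\item A general hyperplane tangent to $\LG(n,2n)$ at $r$ general points cuts out a divisor with ordinary double points at these points and no other singularities.
\item A general point of $\sigma_r(\LG(n,2n))$ is in the span of a unique set of $r$ points of $\LG(n,2n)$.
\end{itemize}
\end{thm}

Thus for $n\ge5$ the only subgeneric cases whose identifiability we do not decide are $(n,r)=(5,8)$, $(6,19)$, $(7,49)$ and $(8,131)$.

The theorems are proved in Sections~\ref{sec secants} and~\ref{sec ident}. Under $\Sp(2n-2)$ the ambient space splits into three irreducible summands (Section~\ref{sec embedding}). Rescaling them, we degenerate the tangent spaces so that $b$ of the limits contain a freely chosen hyperplane of a $4$-dimensional space (Section~\ref{sec tangent}). It then suffices to show that the limits are independent when these hyperplanes are left out, and that they span when the hyperplanes are replaced by the $4$-dimensional spaces. The first statement has about $3b$ dimensions to spare, and the second about $b$. So both can be deduced from estimates with a small error, which we obtain in Sections~\ref{sec sums} and~\ref{sec numbers}.

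Several ingredients have earlier sources. Splitting tangent spaces among the summands of the ambient space is the method of \cite{AOP09} and \cite{Dra08}. Lemma~\ref{lem stationary} is a variant of the stationarity argument of \AA dlandsvik \cite{Adl88}, Nenashev \cite{Nen17} and \cite{BC23}. The step that uses the free hyperplanes is a symmetric case of Rado's theorem on independent transversals \cite{Rad42}. The idea of deducing exact non-defectivity from a degeneration together with approximate bounds appears, with the differential Horace method, in \cite{Bal23} and \cite{ABGO24}.

\section{Known cases in small dimension}\label{sec known}

We use the following result of Boralevi and Buczy\'nski.

\begin{thm}[{\cite[Theorem~1.1 and Proposition~9.1]{BB11}}]\label{thm BB}
For $n\le8$ all secant varieties of $\LG(n,2n)$ have the expected dimension, except that $\dim\sigma_3(\LG(4,8))=31$ and $\dim\sigma_4(\LG(4,8))=39$.
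\end{thm}

For $r\ge5$ their proof is a rank computation in Magma. From now on we assume $n\ge9$.

\section{Notations and definitions}

The base field is $\CC$. For $X\subset\PP(W)$ we write $\hat X\subset W$ for the affine cone and $\T_xX\subset W$ for the affine tangent space at $x$.

\begin{defn}
Let $X\subset\PP(W)$ be smooth, irreducible and non-degenerate.
\begin{enumerate}
\item $\sigma_r(X)$ \emph{has the expected dimension} if its cone has dimension $\min\{r\dim\hat X,\dim W\}$. Otherwise it is \emph{defective}.
\item $X$ is \emph{$r$-identifiable} if a general point of $\sigma_r(X)$ is in the span of a unique set of $r$ points of $X$.
\item A form $h\in W^*$ \emph{has a node} at $x\in X$ if it vanishes on $\T_xX$ and the Hessian of $h|_X$ at $x$ is non-degenerate.
\end{enumerate}
\end{defn}

\begin{lem}[Terracini Lemma]\label{Terracini}
For general $x_1,\dots,x_r\in X$, the affine tangent space to $\sigma_r(X)$ at a general point of their span is $\T_{x_1}X+\dots+\T_{x_r}X$.
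\end{lem}

Subspaces $B_1,\dots,B_i$ are \emph{independent modulo} $A$ if the sum $A+B_1+\dots+B_i$ is direct. The annihilator of a subspace $A$ of the ambient space is denoted by $A^\perp$. We use freely that the dimension of a sum of subspaces can only drop when the summands specialise.

If $(U,\omega)$ is a symplectic space of dimension $2m$ and $k\le m$, then $\Prim kU\subset\Wedge kU$ denotes the kernel of the contraction with $\omega$. It is an irreducible $\Sp(U)$-module of dimension $\binom{2m}{k}-\binom{2m}{k-2}$, spanned by the Pl\"ucker vectors of the isotropic $k$-planes. For subspaces of $U$ the symbol $\perp$ refers to $\omega$. In the rest of the paper
\[
 X=\LG(n,2n)\subset\PP(V_{\omega_n}),\qquad V_{\omega_n}=\Prim n\CC^{2n}.
\]

\section{Embedding and parametrisation}\label{sec embedding}

Set $m=n-1$, let $U$ be a symplectic space of dimension $2m$, and let $G=\Sp(U)$. We consider the $G$-modules and the closed orbits
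\begin{align*}
 P&=\Prim mU, & Y&=\{\text{isotropic $m$-planes }L\}=\LG(m,2m)\subset\PP(P),\\
 R&=\Prim{m-1}U, & Z&=\{\text{isotropic $(m-1)$-planes }M\}\subset\PP(R).
\end{align*}
Non-zero Pl\"ucker vectors of $L$ and $M$ are denoted by $\lambda$ and $\mu$. Each of the two varieties parametrises linear spaces in the cone over the other:
\[
 \ell_M=M^\perp\wedge\mu\subset P,\quad \dim\ell_M=2,\qquad\qquad
 \Pi_L=\Wedge{m-1}L\subset R,\quad \dim\Pi_L=m.
\]
We put
\begin{equation}\label{eq dims}
\begin{aligned}
 \eps&=\dim\hat Y=e-m-1,\qquad & p&=\dim P=\tfrac{n+2}{4n+2}\,N,\\
 \alpha&=\dim\hat Z=e-3, & q&=\dim R=\tfrac{n-1}{2n+1}\,N,
\end{aligned}
\end{equation}
so that $N=2p+q$. We also need
\begin{equation}\label{eq qprime}
 q'=\dim\Prim{m-2}\CC^{2m-2}=\frac{n^2-4}{2(2n-1)(n-1)}\,q>\frac q4 .
\end{equation}

\begin{lem}\label{lem param}
Let $P_1$, $P_2$ be two copies of $P$. There is an isomorphism $V_{\omega_n}\simeq P_1\oplus P_2\oplus R$ which identifies a dense open subset of $\hat X$ with
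\[
 X^\circ=\{(u\wedge\mu,\ v\wedge\mu,\ \mu)\mid \mu\in\hat Z\setminus0,\ \ u,v\in M^\perp,\ \ \omega(u,v)=1\}.
\]
\end{lem}

\begin{proof}
Write $\CC^{2n}=\langle x,y\rangle\oplus U$, an orthogonal sum with $\omega(x,y)=-1$. The Lagrangian subspaces that project onto $\langle x,y\rangle$ are the spaces $\langle x+u,y+v\rangle\oplus M$ with $M,u,v$ as in the statement. Their Pl\"ucker vectors are
\[
 -y\wedge u\wedge\mu+x\wedge v\wedge\mu+x\wedge y\wedge\mu+u\wedge v\wedge\mu .
\]
Taking the coefficients of $-y$, $x$ and $x\wedge y$ gives a linear map $V_{\omega_n}\to P_1\oplus P_2\oplus R$. Replacing $(u,v)$ by $(su,s^{-1}v)$ for $s\in\CC^*$, we see that its image contains the three components of any point of $X^\circ$ separately. Hence the map is surjective. It is bijective because $N=2p+q$.
\end{proof}

\section{Tangent space calculation}\label{sec tangent}

Let
\[
 J=\{(\lambda,\mu)\mid M\subset L\}\subset P\oplus R .
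\]
This variety has dimension $e-1$ and is homogeneous under $G\times\CC^*\times\CC^*$. We use two kinds of $e$-dimensional subspaces of $P_1\oplus P_2\oplus R$.
\begin{itemize}
\item For $M\in Z$ let $F_M=\ell_M\oplus\ell_M\subset P_1\oplus P_2$. A space \emph{of the first kind} is $F'\oplus\T_MZ$, where $F'$ is a hyperplane of $F_M$.
\item For $(\lambda,\mu)\in J$ and $k\in\{1,2\}$ let $\Theta_k(\lambda,\mu)$ be the sum of the tangent space $T_{(\lambda,\mu)}J$, placed in $P_k\oplus R$, and of the line $\CC\lambda$, placed in $P_{3-k}$. These are the spaces \emph{of the second kind}.
\end{itemize}
The function $(u\wedge\mu,v\wedge\mu)\mapsto\omega(u,v)$ is a non-degenerate quadratic form on $F_M$. We call a hyperplane $F'$ \emph{regular} if it is polar to a non-isotropic vector. A general hyperplane is regular.

\begin{prop}\label{prop limits}
For $t\ne0$ let $X_t=\diag(t,t,1)X^\circ$. Each space of the first kind with $F'$ regular, and each space of the second kind, is the limit for $t\to0$ of an algebraic family of tangent spaces to $X_t$. Consequently, a sum of any $r$ such spaces has dimension at most $\dim\sigma_r(X)+1$.
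\end{prop}

\begin{proof}
If $T\subset W_1\oplus W_2$ is a subspace and we rescale $W_1$ by a factor tending to $0$, then $T$ tends to
\begin{equation}\label{eq limit}
 (T\cap W_1)\oplus\mathrm{pr}_{W_2}(T).
\end{equation}
The cone $X_t$ is described as in Lemma~\ref{lem param}, with the condition $\omega(u,v)=t^2$. Therefore
\[
 X_t=\diag(t,t,1)X^\circ=\diag(1,t^2,1)X^\circ=\diag(t^2,1,1)X^\circ .
\]
Fix $\xi=(u\wedge\mu,v\wedge\mu,\mu)\in X^\circ$ and apply these three maps to $T=T_\xi X^\circ$.

The projection $X^\circ\to\hat Z\setminus0$ is smooth, and its fibre through $\xi$ is the affine quadric $\omega(u,v)=1$ in $F_M$. By \eqref{eq limit} the first limit is $F'\oplus\T_MZ$, where $F'$ is the polar hyperplane of $(u\wedge\mu,v\wedge\mu)$. Every regular hyperplane arises in this way.

The projection to $P_1\oplus R$ maps $X^\circ$ smoothly onto $J$. Its fibre through $\xi$ is an affine line in $P_2$ with direction $\lambda=u\wedge\mu$. So the second limit is $\Theta_1(\lambda,\mu)$. In the same way the third limit is $\Theta_2(v\wedge\mu,\mu)$.

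The last claim follows from Lemma~\ref{Terracini}, since $X_t$ is linearly equivalent to $X^\circ$.
\end{proof}

A space of the second kind does not split along $P_1\oplus P_2\oplus R$, but it has two different specialisations that do.

\begin{lem}\label{lem two limits}
The space $\Theta_k(\lambda,\mu)$ specialises to each of the following subspaces of $P_k\oplus P_{3-k}\oplus R$:
\begin{align}
 &\T_LY\oplus\CC\lambda\oplus\Pi_L,\label{eq Y limit}\\
 &\ell_M\oplus\CC\lambda\oplus\T_MZ.\label{eq Z limit}
\end{align}
\end{lem}

\begin{proof}
The projections of $J$ to $\hat Y\setminus0$ and $\hat Z\setminus0$ are smooth, with fibres $\Pi_L\setminus0$ and $\ell_M\setminus0$. Apply \eqref{eq limit} to $T_{(\lambda,\mu)}J$, first with $W_1=R$ and then with $W_1=P$.
\end{proof}

\section{Sums of general subspaces}\label{sec sums}

In this section we study the sums of the spaces that have appeared in $P$ and in $R$. In $P$, the tangent spaces will be controlled by induction, and the following lemma deals with the rest.

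\begin{lem}\label{lem lines}
Let $D\subset P$ be any subspace. The sum of $D$, of $i$ general spaces $\ell_M$ and of $j$ general lines $\CC\lambda$ has dimension $\min\{p,\dim D+2i+j\}$.
\end{lem}

\begin{proof}
As $\hat Y$ spans $P$, it is enough to show that $D\cap\ell_M=0$ for general $M$ when $\codim D\ge2$. Otherwise two independent forms $h_1,h_2\in D^\perp$ are proportional on every $\ell_M$. The lines $\PP(\ell_M)$ through $L$ have as tangent directions the rank one tensors of $T_LY=S^2L^*$, and these span $T_LY$. So $h_1/h_2$ has zero differential and is constant on $Y$, a contradiction.
\end{proof}

Next let $A$ be a subspace of a vector space $W$, and let $B_y\subset W$ be an algebraic family of subspaces of dimension $\beta>0$, parametrised by an irreducible variety. For general $y,y_1,y_2,\dots$ and $l\ge0$ put
\[
 S_l=A+B_{y_1}+\dots+B_{y_l},\qquad g_l=\dim(S_l\cap B_y).
\]
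The sequence $g_l$ is non-decreasing, bounded and eventually positive.

\begin{lem}\label{lem stationary}
Let $j$ be the least index with $g_j=g_{j+1}>0$, and let $g=g_j$. Then $K_y=S_j\cap B_y$ does not depend on $y_1,\dots,y_j$. If $D$ is the span of $A$ and of the spaces $K_y$ for general $y$, then:
\begin{enumerate}
\item $D\cap B_y=K_y$ and $D=A+K_{y_1}+\dots+K_{y_j}$;
\item $\dim S_l\ge\dim A+l\beta-\binom g2$ for $l\le j$;
\item if $i$ general spaces $B_y$ are dependent modulo $A$, then $\dim D\le\dim A+g(i-1)+\binom g2$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $S_j\cap B_y=S_{j+1}\cap B_y$. The right hand side is symmetric in $y_1,\dots,y_{j+1}$, and the left hand side does not involve $y_{j+1}$. So this space depends on $y$ alone.

Finitely many $K_y$ span $D$ together with $A$. Hence $D\subset S_j$, and $D\cap B_y=K_y$. For $l<j$ the space $(D+S_l)\cap B_y$ is contained in $S_j\cap B_y$, so it also equals $K_y$. Thus the images of $B_{y_1},\dots,B_{y_j}$ in $W/D$ are independent, each of dimension $\beta-g$. Together with $D\subset S_j$ this gives (1), and also $\dim S_j=\dim D+j(\beta-g)$.

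By definition $\dim S_{l+1}=\dim S_l+\beta-g_l$. The positive terms among $g_0,\dots,g_{j-1}$ are distinct and smaller than $g$, which gives (2). Comparing the two expressions for $\dim S_j$, we get $\dim D=\dim A+\sum_{l<j}(g-g_l)$. Under the hypothesis of (3) we have $g_{i-1}>0$, so at most $i-1$ of the $g_l$ vanish, and (3) follows.
\end{proof}

When $A=0$, the space $D$ is invariant under any group preserving the family; this is how stationarity is used in \cite{BC23}. We need $A\ne0$, and we replace invariance by lower bounds on $\dim D$.

\begin{lem}\label{lem large}
Let $D\subset R$ be a subspace.
\begin{enumerate}
\item If $\dim(D\cap\T_MZ)=\theta>0$ for general $M$, then $\dim D\ge\max\{q',\theta q/\alpha\}$.
\item If $0<\rho<m$ and $\dim(D\cap\Pi_L)\ge m-\rho$ for general $L$, then $\codim D\le\binom{m+\rho}{\rho-1}$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\theta(D)$ for the generic dimension of $D\cap\T_MZ$. The function $\phi(D)=q\,\theta(D)-\alpha\dim D$ is $G$-invariant and satisfies $\phi(D+D')+\phi(D\cap D')\ge\phi(D)+\phi(D')$. So the subspaces at which $\phi$ is maximal are closed under sums. The largest of them is $G$-stable, hence equal to $0$ or $R$. It follows that $\phi\le0$, that is, $\dim D\ge\theta q/\alpha$.

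For the other two bounds choose a symplectic basis $x_1,\dots,x_m,y_1,\dots,y_m$ of $U$. Let $E_k=\langle x_1,\dots,x_k\rangle$, and let $G^+\subset G$ be the Borel subgroup preserving all $E_k$. A lower bound on $\dim(D\cap\T_MZ)$ for general $M$ holds for all $M$, so it is a closed $G$-invariant condition on $D$. The same is true for $\Pi_L$. By the Borel fixed point theorem we may assume that $D$ is $G^+$-stable.

\smallskip
(1) Take $M=\langle y_1,\dots,y_{m-1}\rangle$ and put $\nu=y_2\wedge\dots\wedge y_{m-1}$. Under the Levi subgroup $GL(E_{m-1})\times SL_2$ of the stabiliser of $M$, the space $\T_MZ$ is a twist of $\CC\oplus(E_{m-1}\otimes\CC^2)\oplus S^2E_{m-1}$ by a character. The three summands are irreducible and not isomorphic, with highest weight vectors
\[
 y_1\wedge\nu,\qquad x_m\wedge\nu,\qquad x_1\wedge\nu .
\]
So $D$ contains one of these vectors. The elements $x_1^2$ and $x_1y_m$ of $S^2U=\mathfrak{sp}(U)$ are in the Lie algebra of $G^+$. They send the first and the second vector, respectively, to non-zero multiples of the third. Hence $x_1\wedge\nu\in D$. Now $\nu$ is a lowest weight vector of $\Prim{m-2}\langle x_1,y_1\rangle^\perp$. Therefore $D$ contains $x_1\wedge\Prim{m-2}\langle x_1,y_1\rangle^\perp$, which has dimension $q'$.

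\smallskip
(2) Put $g=m-\rho$, and let $\iota_z$ be the contraction with $\omega(z,\cdot)$. For $L=\langle y_1,\dots,y_m\rangle$ the map $z\mapsto\iota_z\lambda$ identifies $E_m$ with $\Pi_L$. The space $D\cap\Pi_L$ is stable under the triangular subgroup of $GL(E_m)$, so $\iota_z\lambda\in D$ for all $z\in E_g$. The $G^+$-orbit of $L$ is dense in $Y$, so the same holds for all $\lambda\in\hat Y$. If $z\notin L$, then $\iota_z\lambda$ is a Pl\"ucker vector of $L\cap z^\perp$. For a fixed $z\ne0$ we obtain in this way all $M\subset z^\perp$ with $z\notin M$, and the remaining $M\subset z^\perp$ are limits of these.

For $0\le g\le m$ and $k\le m-1$, let $D(m,k,g)\subset\Prim kU$ be spanned by the isotropic $k$-planes that are orthogonal to some non-zero vector of $E_g$. Let $c(m,k,g)$ be its codimension, with $c(m,k,g)=0$ for $k<0$. We have shown $D\supset D(m,m-1,g)$, so it suffices to prove, for all $m$, that
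\begin{equation}\label{eq codim}
 c(m,k,g)\le\binom{2m-g}{k-g}.
\end{equation}
This is clear if $g=0$ or $k\le0$. Otherwise let $U'=\langle x_g,y_g\rangle^\perp$, which contains $E_{g-1}$. Consider the map
\[
 \Prim kU\to\Prim{k-1}U'\oplus\Prim{k-2}U',\qquad
 \zeta_0+x_g\wedge\zeta_1+y_g\wedge\zeta_2+x_g\wedge y_g\wedge\zeta_3\mapsto(\zeta_2,\zeta_3),
\]
where the $\zeta_i$ are in the exterior algebra of $U'$. Its kernel $\Prim kU'\oplus x_g\wedge\Prim{k-1}U'$ is spanned by isotropic planes orthogonal to $x_g$, so it lies in $D(m,k,g)$. The vectors $y_g\wedge\zeta_2$ show that the image of $D(m,k,g)$ contains $D(m-1,k-1,g-1)\oplus0$.

Now let $\zeta_3$ be a Pl\"ucker vector of an isotropic $(k-2)$-plane $M'\subset U'$ orthogonal to $z\in E_{g-1}\setminus0$. The isotropic space $M'+\CC z$ has dimension at most $m-2$. So there are $u,v\in U'$ orthogonal to it with $\omega(u,v)=-\omega(x_g,y_g)$. Then $(x_g+u)\wedge(y_g+v)\wedge\zeta_3$ is in $D(m,k,g)$, and the second component of its image is $\zeta_3$. We conclude that
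\[
 c(m,k,g)\le c(m-1,k-1,g-1)+c(m-1,k-2,g-1),
\]
and \eqref{eq codim} follows by induction from Pascal's rule.
\end{proof}

\begin{prop}\label{prop tangent}
Let $i$ and $o$ be integers such that
\begin{equation}\label{eq tangent}
 o+\theta(i-1)+\binom\theta2<\max\{q',\theta q/\alpha\}\qquad\text{for }\theta=1,\dots,\alpha .
\end{equation}
If $O\subset R$ is any subspace of dimension at most $o$, then $i$ general spaces $\T_MZ$ are independent modulo $O$.
\end{prop}

\begin{proof}
Otherwise Lemma~\ref{lem stationary}, with $A=O$, gives a space $D$ which contradicts Lemma~\ref{lem large}(1).
\end{proof}

The next proposition is the main estimate. Its error term depends only on the dimension of $\Pi_L$, and not on the size of the other summands.

\begin{prop}\label{prop mixed}
Let $A_1,\dots,A_s\subset R$ be subspaces of dimension at most $m^2+m$, and let $A=\gamma_1A_1+\dots+\gamma_sA_s$ for general $\gamma_k\in G$. Suppose that $c=\codim A\ge3^{m-2}+2m^3$. Then $i$ general spaces $\Pi_L$
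\begin{itemize}
\item are independent modulo $A$, if $im\le c-\binom m2$;
\item span $R$ together with $A$, if $im\ge c+\binom m2$.
\end{itemize}
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem stationary} to $A$ and the family $\Pi_L$. If $g=m$, then $D=S_j=R$, and the two claims follow from parts (3) and (2) of that lemma. So we assume $g<m$ and look for a contradiction. By part (2),
\begin{equation}\label{eq j}
 j\le\frac cm+\frac{m-1}2 .
\end{equation}
The $g$-dimensional space $K_L(\gamma_1,\dots,\gamma_s)\subset\Pi_L$ is a $G$-equivariant rational function of $L$ and the $\gamma_k$. We enlarge it by varying a few of the $\gamma_k$.

Let $\Gamma_1,\dots,\Gamma_s\subset G$ be non-empty finite sets of jointly general elements. Let $K_L(\Gamma)$ be the sum of the spaces $K_L(\gamma)$ over all $\gamma\in\Gamma_1\times\dots\times\Gamma_s$. We claim that if $K_L(\Gamma)\ne\Pi_L$, then adding a general element to a suitable $\Gamma_k$ makes $K_L(\Gamma)$ larger. Indeed, if adding an element to $\Gamma_k$ changes nothing, then by symmetry $K_L(\Gamma)$ does not depend on the elements of $\Gamma_k$. If this happens for all $k$, then $K_L(\Gamma)$ depends on $L$ alone, and so it is preserved by the stabiliser of $L$. This group acts irreducibly on $\Pi_L$, and the claim follows.

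Put $\rho_0=\lfloor m/2\rfloor$. We now find sets $\Gamma_k$ with $s+t$ elements in total, and a subset $I\subset\Gamma_1\times\dots\times\Gamma_s$, such that
\begin{equation}\label{eq window}
 \dim\sum_{\gamma\in I}K_L(\gamma)=m-\rho,\qquad 1\le\rho\le\rho_0,\qquad t\le\rho .
\end{equation}
If $g\ge m-\rho_0$, take $t=0$. Otherwise, by the claim, we reach $\dim K_L(\Gamma)\ge m-\rho_0$ with $t\le m-\rho_0-g$. Add the summands $K_L(\gamma)$ one at a time, and stop as soon as the dimension is at least $m-\rho_0$. It is then at most $m-\rho_0-1+g$. So $\rho\ge\rho_0+1-g\ge m-\rho_0-g$, and this number is positive and at least $t$.

Let $D^*$ be the sum of the spaces $D$ attached to the tuples $\gamma\in I$. By Lemma~\ref{lem stationary}(1),
\[
 \dim D^*\le\dim A+t(m^2+m)+j(m-\rho).
\]
With \eqref{eq j} and \eqref{eq window} this gives
\[
 \codim D^*\ge\rho\Big(\frac cm-m^2-m\Big)-\frac{(m-1)^2}{2}>\rho\Big(\frac cm-2m^2\Big)\ge\frac\rho m\,3^{m-2}.
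\]
On the other hand, Lemma~\ref{lem large}(2) gives
\[
 \codim D^*\le\binom{m+\rho}{\rho-1}=\frac\rho{m+1}\binom{m+\rho}{m}\le\frac\rho m\binom{m+\rho_0}{m}.
\]
The last binomial coefficient is $495\le3^6$ for $m=8$, and $715\le3^7$ for $m=9$. When $m$ increases by $2$, it is multiplied by
\[
 \frac{m+\rho_0+1}{\rho_0+1}\cdot\frac{m+\rho_0+2}{m+1}\cdot\frac{m+\rho_0+3}{m+2}\le3\cdot2\cdot\frac32=9 .
\]
So it is always at most $3^{m-2}$, and we have a contradiction.
\end{proof}

\section{Numerical estimates}\label{sec numbers}

Fix $r$ with $|re-N|\le e$. We now choose how many limits of each kind to use. Put $w=\alpha-m=\binom{m+1}2-1$ and
\[
 \chi(k)=\alpha k+m(r-k)=mr+wk .
\]
This is the sum of the dimensions of $k$ spaces $\T_MZ$ and $r-k$ spaces $\Pi_L$. Let $b$ be the largest and $b'$ the smallest integer such that
\begin{equation}\label{eq b}
 \chi(b)\le q-m^2-\binom m2,\qquad \chi(b')\ge q+\binom m2 .
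\end{equation}
The term $m^2$ here, and the positive value of $o$ below, are needed only in Section~\ref{sec ident}.

\begin{lem}\label{lem numbers}
We have $0<b<b'<r$, and:
\begin{enumerate}
\item $q-\alpha b-(m^2+m)\ge q-\alpha b'\ge3^{m-2}+2m^3$;
\item condition \eqref{eq tangent} holds for $i=b'$ and $o=\alpha+\lfloor\alpha^2/4\rfloor$;
\item $(\eps+1)(r-b)\le2p-\eps$;
\item $(\eps+1)(r-b')+3b'+b\ge2p+\eps$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq b} we have $w(b'-b)\ge m^2+m$, which gives $b<b'$ and the first inequality of (1). The second inequality of (1) and $\chi(b')\ge q$ imply $b'<r$. We prove the remaining claims separately for $n=9$ and $n\ge10$.

For $n=9$ we have
\[
 N=16796,\quad e=46,\quad p=4862,\quad q=7072,\quad q'=2002,\quad \eps=37,\quad \alpha=43,\quad w=35,
\]
and there are two values of $r$:
\[
\begin{array}{c||c|c|c|c|c}
 r&b&b'&q-\alpha b'&\text{left side of (3)}&\text{left side of (4)}\\ \hline
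 365&116&120&1912&9462&9786\\
 366&115&120&1912&9538&9823
\end{array}
\]
The right sides of (1), (3) and (4) are $1753$, $9687$ and $9761$. The left side of \eqref{eq tangent} is the increasing convex function $f(\theta)=505+119\theta+\binom\theta2$. For $\theta\le12$ we have $f(\theta)\le f(12)=1999<q'$. Moreover $f(13)=2130<13q/\alpha$ and $f(43)=6525<q$. By convexity $f(\theta)<\theta q/\alpha$ for $13\le\theta\le43$.

For $n\ge10$ we use the inequality
\begin{equation}\label{eq growth}
 \frac{7N}{8n}\ge\max\Big\{\frac32e^2,\ 3^{m-2}+2m^3+3e\Big\}.
\end{equation}
For $n=10$ we have $N=58786$ and $e=56$, so the left side exceeds $5143$, and the two terms on the right are $4704$ and $3813$. When $n$ increases by $1$, the left side is multiplied by $\frac{n(4n+6)}{(n+1)(n+3)}>3$, and the right side by at most $3$. This proves \eqref{eq growth}. In particular $N\ge17e^2$.

From \eqref{eq b}, together with $r\le N/e+1$, $q\ge\frac37N$ and $m/e\le\frac9{56}$, we get
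\[
 wb>q-mr-m^2-\tbinom m2-w\ge\tfrac14N-4e\ge4e^2 .
\]
Hence $b>4e$. For every $k$ we have $(\eps+1)(r-k)+3k=re-\chi(k)$. Also $\chi(b)\ge q-4e$ and $\chi(b')\le q+2e$. So the left side of (3) is at most $2p+5e-3b$, and the left side of (4) is at least $2p-3e+b$. This proves (3) and (4).

Next, $wb'<q-mr+\binom m2+w$, while $\alpha r\ge(1-\frac3e)N-\alpha$ and $q<N/2$. Therefore
\[
 w(q-\alpha b')>m(\alpha r-q)-\alpha\Big(\tbinom m2+w\Big)>mN\Big(\frac12-\frac3e\Big)-\alpha(2w+1).
\]
As $w<mn/2$ and $e\ge56$, this gives $q-\alpha b'>\frac{7N}{8n}-3e$. By \eqref{eq growth} we obtain (1), and also $q-\alpha b'\ge\frac32e^2-3e\ge\frac32\alpha^2+4\alpha$. In other words
\[
 0<b'+\frac\alpha2\le\frac q\alpha-(\alpha+4).
\]
Thus the left side of \eqref{eq tangent} is at most
\[
 \frac\alpha4(\alpha+4)+\theta\Big(\frac q\alpha-(\alpha+4)\Big).
\]
For $\theta>\alpha/4$ this is less than $\theta q/\alpha$. For $\theta\le\alpha/4$ it is at most $q/4$, which is less than $q'$ by \eqref{eq qprime}. This proves (2).
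\end{proof}

\section{Higher secant varieties}\label{sec secants}

Keep $r$, $b$ and $b'$ as in Section~\ref{sec numbers}. Put $a=r-b$, $a_1=\lceil a/2\rceil$ and $a_2=\lfloor a/2\rfloor$. Let $\Omega$ be the irreducible variety parametrising $a$ points $(\lambda_l,\mu_l)\in J$ and $b$ pairs $(M_i,F_i')$, where $M_i\in Z$ and $F_i'$ is a hyperplane of $F_i=F_{M_i}$. Let $\Theta$ be the sum of the spaces $\Theta_1(\lambda_l,\mu_l)$ for $l\le a_1$ and $\Theta_2(\lambda_l,\mu_l)$ for $l>a_1$. A point of $\Omega$ gives three nested subspaces of $V_{\omega_n}$:
\[
 S^-=\Theta+\sum_{i=1}^b\T_{M_i}Z,\qquad S=S^-+\sum_{i=1}^bF_i',\qquad S^+=S^-+\sum_{i=1}^bF_i .
\]
The middle one is a sum of $b$ spaces of the first kind and $a$ spaces of the second kind.

\begin{prop}\label{prop step}
Suppose that all secant varieties of $Y$ have the expected dimension. Then at a general point of $\Omega$:
\begin{enumerate}
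\item $\dim S^-=re-3b$, and $S^-\cap R=\sum_i\T_{M_i}Z+\sum_l\Pi_{L_l}$;
\item $S^+=V_{\omega_n}$;
\item $\dim S=\min\{re,N\}$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The space $S^-\cap R$ contains $b$ general spaces $\T_MZ$ and $a$ general spaces $\Pi_L$. The former are independent by Proposition~\ref{prop tangent} and Lemma~\ref{lem numbers}(2). The latter are independent modulo them by Proposition~\ref{prop mixed}, which applies by Lemma~\ref{lem numbers}(1) and \eqref{eq b}. So these spaces span a space of dimension $\alpha b+ma$.

The projection of $\Theta_k(\lambda,\mu)$ to $P_k\oplus P_{3-k}$ is $\T_LY\oplus\CC\lambda$. Hence the projection of $S^-$ to $P_1\oplus P_2$ splits, and its part in $P_k$ is the sum of $a_k$ general spaces $\T_LY$ and $a_{3-k}$ general lines $\CC\lambda$. The two numbers $\eps a_k+a_{3-k}$ differ by less than $\eps$ and add up to $(\eps+1)a$. By Lemma~\ref{lem numbers}(3) both are at most $p$. So the spaces in $P_k$ are independent, by the hypothesis on $Y$ and Lemma~\ref{lem lines}. We obtain
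\[
 \dim S^-\ge\alpha b+ma+(\eps+1)a=re-3b .
\]
The opposite inequality is obvious, and both claims follow.

\smallskip
(2) Put $a'=r-b'$, $a_1'=\lceil a'/2\rceil$ and $a_2'=\lfloor a'/2\rfloor$. Using Lemma~\ref{lem two limits}, specialise $a_k'$ of the spaces $\Theta_k$ to \eqref{eq Y limit} and the other $a_k-a_k'$ to \eqref{eq Z limit}. All summands of $S^+$ now split along $P_1\oplus P_2\oplus R$, and it is enough to show that their parts span $R$, $P_1$ and $P_2$. Within each of these three spaces, different parts come from different factors of $\Omega$, so they are jointly general.

In $R$ we have $b'$ spaces $\T_MZ$ and $a'$ spaces $\Pi_L$. They span $R$ by Propositions~\ref{prop tangent} and~\ref{prop mixed}, again using Lemma~\ref{lem numbers}(1), (2) and \eqref{eq b}.

In $P_k$ we have $a_k'$ spaces $\T_LY$, which are independent since $a_k'\le a_k$. We also have $b+a_k-a_k'$ spaces $\ell_M$ and $a_{3-k}$ lines $\CC\lambda$. The two numbers
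\[
 \eps a_k'+2(b+a_k-a_k')+a_{3-k},\qquad k=1,2,
\]
differ by $(\eps-2)(a_1'-a_2')+(a_1-a_2)<\eps$ and add up to $(\eps+1)a'+3b'+b$. By Lemma~\ref{lem numbers}(4) both are at least $p$. So $P_k$ is spanned, by Lemma~\ref{lem lines}.

\smallskip
(3) Let $\Omega^\circ\subset\Omega$ be the dense open subset on which $S^-$, $S$ and $S^+$ have their maximal dimensions. Suppose that $\dim S<re$ there. By (1), at each point of $\Omega^\circ$ the spaces $F_i'$ are dependent modulo $S^-$. So for some $i$ we can replace $F_i'$ by a $2$-dimensional subspace $F''\subset F_i'$ without changing $S$. Replacing $F_i'$ by any other hyperplane of $F_i$ through $F''$ gives a space containing $S$. By maximality it equals $S$. Hence $F_i\subset S$.

Thus $\Omega^\circ$ is the union of the closed subsets $\{F_i\subset S\}$. It is irreducible, so it equals one of them. These subsets are exchanged by permutations of the pairs $(M_i,F_i')$, so it equals all of them. Therefore $S=S^+$, and $\dim S=N$ by (2).
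\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm main}]
For $n\le8$ this is Theorem~\ref{thm BB}. Let $n\ge9$. By induction all secant varieties of $Y=\LG(n-1,2n-2)$ have the expected dimension. Propositions~\ref{prop limits} and~\ref{prop step}(3) show that $\sigma_r(X)$ has the expected dimension for $r=\lfloor N/e\rfloor$ and $r=\lceil N/e\rceil$. So $\lfloor N/e\rfloor$ general affine tangent spaces are independent, and $\lceil N/e\rceil$ of them span $V_{\omega_n}$. By Lemma~\ref{Terracini} this settles every $r$.
\end{proof}

\section{Identifiability}\label{sec ident}

Let $r$ be the largest integer with $re<N$, and keep the notation of Sections~\ref{sec numbers} and~\ref{sec secants}. We first produce a node on $Z$ and then deform it to a node on $X$.

We use the classification of Knop and Menzel \cite{KM87}. Among the closed orbits of simple groups in projectivised irreducible representations, the dual variety fails to be a hypersurface only for linear projective spaces, for the Pl\"ucker embedded Grassmannians of $2$-planes in a space of odd dimension, and for the spinor tenfold in $\PP^{15}$. Our $Z$ is none of these. So its dual variety is a hypersurface, or equivalently, a general form vanishing on $\T_MZ$ has a node at $M$.

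\begin{lem}\label{lem node}
Let $M_1,\dots,M_b\in Z$ and $L_1,\dots,L_a\in Y$ be general. A general $h\in R^*$ vanishing on all $\T_{M_i}Z$ and all $\Pi_{L_l}$ has a node at $M_1\in Z$.
\end{lem}

\begin{proof}
Let $A=\sum_i\T_{M_i}Z$. We first show that a general $h\in A^\perp$ has a node at $M_1$. Take any $h_0\in R^*$ with a node at $M_1$. Choose local coordinates $z_1,\dots,z_{\alpha-1}$ on $Z$ in which its Hessian is antidiagonal, and a Pl\"ucker vector $\mu(z)$. The space
\[
 O=\T_{M_1}Z+\Big\langle\frac{\partial^2\mu}{\partial z_k\partial z_l}(0)\ \Big|\ k+l\le\alpha\Big\rangle
\]
has dimension at most $\alpha+\lfloor\alpha^2/4\rfloor$. By Proposition~\ref{prop tangent} and Lemma~\ref{lem numbers}(2), the spaces $\T_{M_i}Z$ with $i\ge2$ are independent modulo $O$. So some $h\in A^\perp$ agrees with $h_0$ on $O$. Its Hessian has zeros above the antidiagonal and non-zero entries on it, so it is non-degenerate.

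It remains to show that the conditions $h|_{\Pi_{L_l}}=0$ keep $h$ general in $A^\perp$. Let
\[
 I=\{(h,L_1,\dots,L_a)\in A^\perp\times Y^a\mid h|_{\Pi_{L_l}}=0\text{ for all }l\},
\]
and let $I^\circ\subset I$ be the open subset where the $\Pi_{L_l}$ are independent modulo $A$. It is a vector bundle over a dense open subset of $Y^a$, hence irreducible. We must show that $I^\circ$ dominates $A^\perp$. A form $h$ defines a section of the bundle $\Pi^*$ on $Y$ with fibres $\Pi_L^*$. The map $I\to A^\perp$ is smooth at every point where this section is transverse to the zero section at all $L_l$. By irreducibility and symmetry, it suffices to find one point of $I^\circ$ with transversality at $L_a$.

Fix $L\in Y$. A form vanishing on $\Pi_L$ fails to be transverse at $L$ exactly when it vanishes on $\T_MZ$ for some $M\subset L$; this is because $J\to\hat Z\setminus0$ is smooth. Such forms have codimension at least $\alpha-(m-1)>m$ in $R^*$. So some $h_1$ vanishes transversely at $L$. Choose $\eta_1,\dots,\eta_m\in\mathfrak{sp}(U)$ such that the forms $h_1\circ\eta_k$ restrict to a basis of $\Pi_L^*$, and put
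\[
 O'=\Pi_L+\eta_1\Pi_L+\dots+\eta_m\Pi_L .
\]
Any form that agrees with $h_1$ on $O'$ vanishes transversely at $L$, and $\dim O'\le m^2+m$. Replace $L$, $h_1$ and $O'$ by their translates under a general element of $G$, and set $L_a=L$. The sum $A+O'$ is direct by Proposition~\ref{prop tangent} and Lemma~\ref{lem numbers}(2). By \eqref{eq b},
\[
 m(a-1)+\binom m2\le q-\alpha b-(m^2+m)\le\codim(A+O').
\]
By Proposition~\ref{prop mixed} and Lemma~\ref{lem numbers}(1), general $\Pi_{L_1},\dots,\Pi_{L_{a-1}}$ are independent modulo $A+O'$. Hence there is $h\in A^\perp$ which vanishes on them and agrees with $h_1$ on $O'$. This gives the required point of $I^\circ$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm ident}]
By Theorem~\ref{thm main}, Proposition~\ref{prop step} applies, and $\dim S=re$ on $\Omega^\circ$. Let $\mathcal H$ be the vector bundle over $\Omega^\circ$ with fibre $S^\perp\ne0$. Forgetting the hyperplanes $F_i'$ maps $\mathcal H$ to the vector bundle $\mathcal H^-$ with fibre $(S^-)^\perp$ over the space of the remaining parameters. Both bundles are irreducible. They have the same dimension, since the base loses $3b$ dimensions and the fibre gains $3b$.

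As $S^+=V_{\omega_n}$, a non-zero $h\in S^\perp$ is non-zero on some $F_i$. By irreducibility and symmetry, a general $h\in\mathcal H$ is non-zero on every $F_i$. It then determines each $F_i'$ as the kernel of $h|_{F_i}$. So $\mathcal H\to\mathcal H^-$ is generically injective, and hence dominant. By Proposition~\ref{prop step}(1), the restrictions to $R$ of the forms in $(S^-)^\perp$ are exactly the forms considered in Lemma~\ref{lem node}. We conclude that at a general point $h$ of $\mathcal H$,
\begin{equation}\label{eq good h}
 h|_R\text{ has a node at }M_1\in Z,\qquad\text{and}\qquad h|_{F_1}\ne0 .
\end{equation}

Fix such a point, with all $F_i'$ regular. By Proposition~\ref{prop limits} the $r$ summands of $S$ are limits of tangent spaces to $X_t$. They are independent, so $h$ extends to a regular family of forms $h_t$ vanishing on these $r$ tangent spaces. For small $t\ne0$ the form $f_t=h_t\circ\diag(t,t,1)$ is therefore tangent to $X$ at $r$ points with independent tangent spaces. By the proof of Proposition~\ref{prop limits}, one of these points is a fixed $\xi\in X^\circ$ lying over $M_1$.

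Near $[\xi]$ we use coordinates on $X$ consisting of coordinates $z$ on $Z$ and three coordinates on the quadric $\omega(u,v)=1$, by means of a local symplectic trivialisation of $M^\perp/M$. In these coordinates
\[
 f_t=h_t\big(0,0,\mu(z)\big)+t\,h_t\big(u\wedge\mu(z),v\wedge\mu(z),0\big).
\]
Its Hessian at $[\xi]$ has the form
\[
 \begin{bmatrix}H_1+O(t)&O(t)\\ O(t)&tH_2+O(t^2)\end{bmatrix}.
\]
Here $H_1$ is the Hessian of $h|_R$ on $Z$ at $M_1$. The $3\times3$ matrix $H_2$ is the Hessian of $h|_{F_1}$ on the affine quadric, at a critical point. Both are non-degenerate by \eqref{eq good h}: the matrix $H_2$ represents a non-zero multiple of the quadratic form of $F_1$ restricted to the regular hyperplane $F_1'$. The determinant of the Hessian is $t^3(\det H_1\det H_2+O(t))$. So $f_t$ has a node at $[\xi]$ for small $t\ne0$.

Consider the tuples consisting of $r$ points of $X$ with independent tangent spaces and a form vanishing on these spaces. They form an irreducible variety, preserved by permutations of the points. Having a node is an open condition, so for a general tuple the form has nodes at all $r$ points. Forgetting points, we get the same statement for every smaller $r$.

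Thus, whenever $re<N$, a general hyperplane tangent at $r$ general points has isolated tangency at each of them. By \cite[Theorem~1.4]{CC02}, such a hyperplane is tangent to $X$ nowhere else. This is the first claim. For the second, let $z\in\sigma_r(X)$ be general. Then $\T_z\sigma_r(X)$ contains the tangent spaces to $X$ at the points of every $r$-tuple whose span contains $z$. By Lemma~\ref{Terracini} and the first claim, a general hyperplane containing $\T_z\sigma_r(X)$ is tangent to $X$ at exactly $r$ points. So the $r$-tuple is unique up to order.
\end{proof}

\end{document}
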